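\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tR}{\widetilde{\mathbb{R}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
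\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sq}{\mathrm{Sq}}

\title[Homotopy Coherent Rigidity and the Neck Dehn Twist]
{On Homotopy Coherent Rigidity for Spin 4-Manifolds and the Neck Dehn Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a homotopy coherent form of the Matumoto--Ruberman theorem. On a closed simply connected spin $4$-manifold of nonzero signature, a homologically trivial homotopy coherent action of a cyclic $2$-group has the same $K$-theory, spinor classes and index map as the trivial action. Using this and the Segal conjecture, we show that the neck Dehn twist on $K3\#K3$ does not occur in the monodromy of any homotopy coherent action of any finite group. This disproves the recent assertion of Y.~Lin and Sha that neck Dehn twists are always homotopy coherently realizable.
\end{abstract}

\maketitle

\section{Introduction}

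For a closed smooth manifold $M$, write $\MCG(M)=\pi_0(\Diff(M))$. The Nielsen realization problem asks which finite subgroups of $\MCG(M)$ lift to $\Diff(M)$. For surfaces they all do \cite{Ke}. In dimension four, counterexamples were found on the $K3$ surface by Baraglia--Konno \cite{BK2} and Farb--Looijenga \cite{FL}, and on many other spin manifolds by Konno \cite{Ko}. The problem has the following weaker form.

\begin{Definition}
A \textbf{homotopy coherent action} of a finite group $G$ on $M$ is a map $BG\to B\Diff(M)$, or equivalently an $M$-bundle $\pi\colon E\to BG$ with structure group $\Diff(M)$. Its \textbf{monodromy} is the induced homomorphism $G\to\MCG(M)$. The action is \textbf{homologically trivial} if the monodromy acts trivially on $H_*(M;\Z)$. A subgroup of $\MCG(M)$ is \textbf{homotopy coherently realizable} if its inclusion is the monodromy of such an action.
\end{Definition}

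Y.~Lin and Sha \cite{LS} showed that Dehn twists along $(-2)$-spheres in $K3$-type manifolds are not homotopy coherently realizable, and that neither are certain reflections on their blow-ups. These classes act nontrivially on homology, and the obstruction appears on the $3$-skeleton of $B\Z/2$.

Classes that act trivially on homology are a different matter. By a theorem of Matumoto \cite{Ma} and Ruberman \cite{Ru}, a closed simply connected spin $4$-manifold of nonzero signature has no homologically trivial smooth involution other than the identity. A homologically trivial mapping class of order two on such a manifold therefore never lifts to $\Diff(M)$. This makes it a natural place to look for a gap between the two realization problems.

\begin{Question}
Does the Matumoto--Ruberman rigidity persist for homotopy coherent actions? In particular, which homologically trivial mapping classes of order two are homotopy coherently realizable?
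\end{Question}

The basic example of such a class is the Dehn twist $\varphi$ along the neck of $K3\#K3$, which is nontrivial by Kronheimer--Mrowka \cite{KM}. Theorem 1.6 of \cite{LS} asserts that every neck Dehn twist of order two is homotopy coherently realizable. Corollary 1.7 there deduces that $\varphi$ gives a \emph{non-kinetic} action, that is, one not induced by a genuine action. Our main theorem shows that this action does not exist.

\begin{Theorem}\label{thm:main}
Let $M_1,M_2$ be homotopy $K3$ surfaces, and let $\varphi$ be the Dehn twist along the neck of $M_1\#M_2$. Then $[\varphi]$ is not in the image of the monodromy of any homotopy coherent action of any finite group. In particular, the order two subgroup generated by $[\varphi]$ is not homotopy coherently realizable.
\end{Theorem}

The monodromy is not assumed to be injective. To our knowledge, this is the first homologically trivial mapping class of finite order on a closed simply connected $4$-manifold that is shown not to be homotopy coherently realizable.

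\begin{Remark}
The argument in \cite[Section 6]{LS}, modelled on \cite[Section 3]{KPT1}, chooses an isotopy $H_t$ from $\varphi^2$ to the identity that commutes with $\varphi$. It then takes all higher gluing data to be constant. This works over the $3$-cell of $B\Z/2$. The attaching data of the $4$-cell, however, also contain the square $(s,t)\mapsto H_sH_t$. Proposition \ref{prop:neck} shows, without gauge theory, that no construction inside the neck gets past this cell. The non-realizability results of \cite{LS} are not affected.
\end{Remark}

To prove Theorem \ref{thm:main} we must control all homotopy coherent actions, wherever they are supported. The next theorem does this for every simply connected spin manifold of nonzero signature. Throughout, $K$ denotes complex $K$-theory with coefficients in the $2$-adic integers $\Z_2$.

\begin{Theorem}\label{thm:rigid}
Let $M$ be a closed simply connected smooth spin $4$-manifold of nonzero signature. Let $\pi\colon E\to BG$ be a homologically trivial homotopy coherent action of a cyclic $2$-group. Then the vertical tangent bundle $T$ has a spin structure for which there is an isomorphism of $K(BG)$-algebras
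\[
K(BG)\otimes_{\Z_2}K(M)\xrightarrow{\ \cong\ }K(E)
\]
that takes the spinor bundles of $M$ to those of $T$ and intertwines the index maps to $K(BG)$. In particular, the Dirac index is trivial in $K(BG)$, and so is the restriction of $T\otimes\C$ to any section of $\pi$.
\end{Theorem}

For a genuine action, the Lefschetz theorem gives a fixed point and hence a section. Theorem \ref{thm:rigid} then says that the tangent representation is trivial, so it contains the smooth Matumoto--Ruberman theorem.

Kronheimer and Mrowka detect $\varphi$ by an invariant $\kappa$ of spin mapping tori, recalled in Section \ref{sec:BF}. For a homotopy $K3\#K3$ it lies in $\pi_3^s\cong\Z/24$. We obtain the following general obstruction.

\begin{Theorem}\label{thm:obstruction}
Let $M$ be a closed smooth $4$-manifold homotopy equivalent to $K3\#K3$. Let $\tau$ be the monodromy of a generator in a homologically trivial homotopy coherent action of a cyclic $2$-group. Then the mapping torus of $\tau$ has a vertical spin structure for which the $2$-primary part of $\kappa$ vanishes.
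\end{Theorem}

There are two main ingredients. The first is a substitute for the fixed set. Evaluating $K(E)$ at $h\in G$ gives a finite-dimensional algebra, which for a genuine action is the $K$-theory of $M^h$ with coefficients in a field. One Adams operation plays the part of restriction from $M$ to $M^h$, and another measures the dimensions of the components. The idea of recovering fixed sets from operations on the Borel construction is due, in mod $p$ cohomology, to Dwyer--Wilkerson \cite{DW}.

The second ingredient is the Segal conjecture, proved by Carlsson \cite{Ca}. Szymik \cite{Sz} related the equivariant Bauer--Furuta invariant of a genuine action to the family invariant over $BG$. We go in the other direction and produce an equivariant stable map from a homotopy coherent action. We can then take its fixed points. Lemma \ref{lem:odd} does so using Kato's device \cite{Ka} of composing the action with the quaternion $j$. For the trivial group, Lemma \ref{lem:transfer} is a form of a computation of Furuta--Kametani--Minami \cite{FKM}.

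\begin{Remark}
We do not decide whether the neck twist on $K3\#K3\#(S^2\times S^2)$, which is nontrivial by J.~Lin \cite{Li}, is homotopy coherently realizable. Nor do we claim that $K3\#K3$ has no non-kinetic actions of other kinds. Non-kinetic actions on a stabilized $K3$ surface are proposed in \cite{KPT2}, and we do not examine them here. For homotopy coherent actions on spheres, see \cite{KRW}.
\end{Remark}

Section \ref{sec:BF} recalls the family Bauer--Furuta invariant and lifts it to an equivariant class. Section \ref{sec:rigid} proves Theorem \ref{thm:rigid}, and Section \ref{sec:obstruction} proves Theorem \ref{thm:obstruction}. Section \ref{sec:neck} treats the neck Dehn twist and proves Theorem \ref{thm:main}.

\section{Family Bauer--Furuta theory revisited}\label{sec:BF}

In Sections \ref{sec:BF}--\ref{sec:obstruction}, $M$ is a closed simply connected smooth spin $4$-manifold of nonzero signature, oriented so that its signature $\sigma$ is negative. Every diffeomorphism of $M$ preserves this orientation. Put $b=b_2^+(M)$ and $d=-\sigma/8$. Then $d$ is a positive even integer.

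Let $Q=\{\pm1,\pm i,\pm j,\pm k\}\subset\mathrm{Pin}(2)$, and write $z=-1\in Q$. The group $Q$ acts on $\HH$ by left multiplication, and on a real line $\tR$ by the character with kernel $\langle i\rangle$.

\subsection{Invariants of spin families}

Let $\pi\colon E\to B$ be a smooth $M$-bundle over a closed manifold, with trivial monodromy on homology. Suppose that its vertical tangent bundle $T$ has a spin structure. The spinor bundles $S^\pm$ are $SU(2)$-bundles, and there is a $K(B)$-linear index map $\pi_!\colon K(E)\to K(B)$ \cite{AS4}. The Dirac index $D=\pi_!(1)$ has rank $d$ and comes from a quaternionic index in $KSp(B)$.

The bundles $\mathcal H^\pm$ of self-dual and anti-self-dual harmonic forms are maximal definite subbundles of the trivial bundle $B\times H^2(M;\R)$. They are therefore trivialized, canonically up to homotopy. The family signature theorem \cite{At} gives
\begin{equation}\label{eq:sig}
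\pi_!(S^++S^-)=[\mathcal H^+\otimes\C]-[\mathcal H^-\otimes\C]=\sigma .
\end{equation}

Define $C_m\in\Z[x]$ by $C_m(s+s^{-1})=s^m+s^{-m}$. The Adams operations satisfy $\psi^m(S^\pm)=C_m(S^\pm)$. For $q\equiv1\pmod 4$ put
\[
P_q(x,y)=\frac{C_q(x)-C_q(y)}{x-y}\in\Z[x,y].
\]
Since $C_q$ is odd and $C_q'(2\cos t)=q\sin(qt)/\sin t$, we have
\begin{equation}\label{eq:P}
P_q(-x,-y)=P_q(x,y),\quad P_q(2,2)=q^2,\quad P_q(0,0)=q,\quad P_q(2,-2)=1 .
\end{equation}
The Thom class of $T$ restricts to $\pm(S^+-S^-)$ on the zero section. Hence $\psi^q$ multiplies it by the cannibalistic class $\rho=P_q(S^+,S^-)$ \cite{Ad}. This class has odd rank, so it is a unit, and the Riemann--Roch formula for $\psi^q$ reads
\begin{equation}\label{eq:RR}
\psi^q\pi_!(\xi)=\pi_!(\rho^{-1}\psi^q\xi),\qquad \xi\in K(E).
\end{equation}

We need only the following formal properties of the Seiberg--Witten equations.

\begin{Proposition}[\cite{BF,Sz,BK1}; see also {\cite[Section 3]{KM}}]\label{prop:BF}
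Finite-dimensional approximation of the monopole map gives quaternionic bundles $V,V'$ over $B$ with $[V]-[V']=D$ in $KSp(B)$, a real bundle $V_0$, and a fiberwise pointed $Q$-map
\[
S^{V\oplus V_0}\longrightarrow S^{V'\oplus V_0\oplus\mathcal H^+}.
\]
Here $Q$ acts on $V,V'$ by scalars and on $V_0,\mathcal H^+$ through $\tR$. On the $z$-fixed sets the map is the inclusion $S^{V_0}\to S^{V_0\oplus\mathcal H^+}$. Its stable class is independent of the choices and is natural under restriction of the base.
\end{Proposition}

When $B$ is a circle, quaternionic bundles have unique trivializations up to homotopy. Forgetting the $Q$-action then gives a class in the stable cohomotopy group
\[
\pi^{b-2d}(S^1)=\pi^s_{2d-b}\oplus\pi^s_{2d-b+1},
\]
where the first summand consists of the classes pulled back from a point. We call this class the \emph{nonequivariant invariant}. Its second component $\kappa$ is the invariant of \cite[Section 3]{KM}.

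\begin{Theorem}[{\cite[Sections 5 and 6]{KM}}]\label{thm:KM}
Let $M$ be the connected sum of two homotopy $K3$ surfaces. For both vertical spin structures on the mapping torus of the neck Dehn twist, $\kappa=\eta^3$, the element of order two in $\pi_3^s$.
\end{Theorem}

\subsection{Family Bauer--Furuta invariants over $BG$}

Let $G=\langle g\rangle$ be cyclic of order $n\geq2$, a power of $2$. Write $BG$ as the union of the lens spaces $B_N=S^{2N+1}/G$. The circle $B_0$ represents $g$. The $K$-theory of a space over $BG$ is the inverse limit over the $B_N$. Thus
\[
K(BG)=R(G)\otimes\Z_2=\Z_2[\lambda]/(\lambda^n-1),
\]
where $\lambda$ is a faithful character. This ring is local and has no nonzero nilpotents. Formulas \eqref{eq:sig} and \eqref{eq:RR} pass to the limit.

We work in genuine equivariant stable homotopy theory \cite{LMS}. We write $\{-,-\}^\Pi$ for stable $\Pi$-maps and $\Phi^\Gamma$ for geometric fixed points, and we abbreviate $\Phi^{\langle z\rangle}$ to $\Phi^z$.

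\begin{Theorem}[Segal conjecture, \cite{Ca}]\label{thm:Segal}
If $\Pi$ is a finite $2$-group and $Y$ is a finite $\Pi$-spectrum, then $Y^\wedge_2\to\Map(E\Pi_+,Y^\wedge_2)$ is an equivalence of $\Pi$-spectra.
\end{Theorem}

Suppose that $\Pi$ acts on $S^\infty$ through a homomorphism to $G$. Since $S^\infty\times E\Pi\simeq E\Pi$, the map $Y_2^\wedge\to\Map(S^\infty_+,Y_2^\wedge)$ is also an equivalence. Therefore
\begin{equation}\label{eq:Segal}
\pi_0^\Pi(Y)\otimes\Z_2\ \cong\ \varprojlim_N\ \{S^{2N+1}_+,Y\}^\Pi\otimes\Z_2 .
\end{equation}
There is no $\varprojlim^1$ term because the groups involved are finitely generated $\Z_2$-modules, and hence compact.

\begin{Proposition}\label{prop:lift}
Let $E\to BG$ be a homologically trivial action with a vertical spin structure. Suppose that $D\in K(BG)$ is the class of a quaternionic representation $U$ of $G$. Put $\Pi=Q\times G$, with $Q$ acting on $U$ by scalars and $G$ acting trivially on $\tR$. Then there is a class
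\[
f\in\{S^U,S^{b\tR}\}^\Pi\otimes\Z_2
\]
with the following properties.
\begin{enumerate}
\item $\Phi^zf$ is the inclusion $S^0\to S^{b\tR}$.
\item If $G$ acts trivially on $U$, then the image of $\res_Gf$ in
\[
\{S^1_+\wedge S^{2d},S^b\}^G\otimes\Z_2=\pi^{b-2d}(B_0)\otimes\Z_2
\]
is the nonequivariant invariant of $E|_{B_0}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the completion theorem \cite{AS}, $\varprojlim KSp(B_N)$ is the direct sum of $\Z$ and a free $\Z_2$-module, and it injects into $K(BG)$. So the quaternionic index over each $B_N$ is the class of $U_N=S^{2N+1}\times_GU$.

Apply Proposition \ref{prop:BF} over $B_N$. After adding the same bundles to the source and the target, we may assume that $V'$ and $V_0$ are trivial and that $V=V'\oplus U_N$. Use the canonical trivialization of $\mathcal H^+$ and pull back to $S^{2N+1}$. This gives a class
\[
f_N\in\{S^{2N+1}_+\wedge S^U,S^{b\tR}\}^\Pi .
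\]
The class $\Phi^zf_N$ is the projection $S^{2N+1}_+\to S^0$ followed by the inclusion. If $G$ acts trivially on $U$, then $f_N$ restricts to the nonequivariant invariant over $B_0$.

We do not need the $f_N$ to be compatible. Let $X_N$ be the set of all classes in $\{S^{2N+1}_+\wedge S^U,S^{b\tR}\}^\Pi\otimes\Z_2$ with the properties just listed. It is compact and nonempty, and restriction maps $X_{N+1}$ to $X_N$. Hence $\varprojlim X_N$ is nonempty. By \eqref{eq:Segal}, any element of it comes from a class $f$, and this class satisfies (2). The class $\Phi^zf$ and the inclusion agree over every $S^{2N+1}$. They are therefore equal, by \eqref{eq:Segal} for the group $\Pi/\langle z\rangle$.
\end{proof}

As a first application, we exclude one possible value of the Dirac index. For a genuine action, this value would arise from an involution with two-dimensional fixed set.

\begin{Lemma}\label{lem:odd}
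Let $E\to BG$ be a homologically trivial action with a vertical spin structure, and let $\theta$ be a character of $G$ of order $4$. Then $D\neq\frac d2(\theta+\theta^{-1})$.
\end{Lemma}

\begin{proof}
Suppose that equality holds. Then Proposition \ref{prop:lift} applies with $U=\HH^{d/2}$, where $g$ acts by right multiplication by $i$. Let $C\subset\Pi$ be generated by $(j,g)$. Since $4$ divides $n$, we have $z\notin C$.

The generator of $C$ acts on $\HH$ by $v\mapsto jvi$, which is an involution of trace zero. Thus $U^C$ has real dimension $d$, and $z$ acts on it by $-1$. Also $\tR^C=0$. Restricting $f$ to $C\times\langle z\rangle$ and applying $\Phi^C$ gives a class in
\[
\{S^{U^C},S^0\}^{\langle z\rangle}\otimes\Z_2 .
\]
By Proposition \ref{prop:lift}(1), it has degree $1$ on the $z$-fixed points.

Precompose this class with $S^0\to S^{U^C}$, which is nonequivariantly null because $d>0$. We obtain an element of the $2$-adic Burnside ring of $\langle z\rangle$ with underlying degree $0$ and fixed point degree $1$. These two degrees are always congruent mod $2$, so this is impossible.
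\end{proof}

\section{Homologically trivial actions}\label{sec:rigid}

Fix a homologically trivial action $\pi\colon E\to BG$, with $G$ as above. Until Section \ref{sec:proofrigid} we also fix a spin structure on $T$.

\subsection{Algebras attached to group elements}

\begin{Lemma}\label{lem:LH}
There are line bundles $L_1,\dots,L_r$ on $E$ whose first Chern classes restrict to a basis of $H^2(M;\Z)$. For any such choice, $K(E)$ is a free $K(BG)$-module, with a basis of polynomials in the $L_a$ that restricts to a basis of $K(M)$. The pairing $(\xi,\xi')\mapsto\pi_!(\xi\xi')$ is perfect.
\end{Lemma}

\begin{proof}
The monodromy on $H^2(M;\Z)$ is trivial, $H^1(M;\Z)=0$ and $H^3(BG;\Z)=0$. So $H^2(E;\Z)\to H^2(M;\Z)$ is onto, by the Serre spectral sequence.

The intersection form is unimodular and nonzero. Hence $1$, the classes $L_a-1$, and a suitable integral combination of the products $(L_a-1)(L_{a'}-1)$ restrict to a basis of $K(M)$. Apply the Leray--Hirsch theorem over each $B_N$ and pass to the limit.

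Under the augmentation of the local ring $K(BG)$, the Gram matrix of the pairing maps to that of $K(M)$. The latter is invertible by Poincar\'e duality, and so the former is invertible too.
\end{proof}

Let $\Lambda$ be the field obtained from $\Q_2$ by adjoining the $n$-th roots of unity. For $h\in G$, let $\ev_h\colon K(BG)\to\Lambda$ be evaluation of characters at $h$. Define
\[
A_h=K(E)\otimes_{K(BG),\,\ev_h}\Lambda,\qquad \tr_h=\ev_h\circ\pi_!\colon A_h\to\Lambda .
\]
By Lemma \ref{lem:LH}, $A_h$ is a commutative $\Lambda$-algebra of dimension $r+2$ generated by the $L_a$, and the form $\tr_h(uv)$ is nondegenerate. The map $K(E)\to\prod_hA_h$ is injective. We write $D(h)=\ev_h(D)=\tr_h(1)$.

Since $\ev_h\circ\psi^m=\ev_{h^m}$, the Adams operations induce $\Lambda$-algebra homomorphisms
\[
\psi^m\colon A_{h^m}\longrightarrow A_h\qquad(m\geq1).
\]
Two cases will be used repeatedly. Fix $q=4n+1$, and set
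\[
\psi=\psi^q\colon A_h\to A_h,\qquad \Psi_h=\psi^n\colon A_1\to A_h .
\]
These maps commute with each other. By \eqref{eq:sig} and \eqref{eq:RR},
\begin{equation}\label{eq:tr}
\tr_h(S^++S^-)=\sigma,\qquad \tr_h(\rho^{-1}\psi u)=\tr_h(u)\quad(u\in A_h).
\end{equation}

The Chern character identifies $A_1=K(M)\otimes_{\Z_2}\Lambda$ with $H^*(M;\Lambda)$. We say that $H^{2w}(M;\Lambda)$ has \emph{weight} $w$. The operation $\psi^m$ acts on it by $m^w$. By Poincar\'e duality, every nonzero ideal of $A_1$ contains the line of weight $2$.

The algebra $A_h$ is a product of local algebras. The next lemma shows that these behave like the components of a fixed set.

\begin{Lemma}\label{lem:factor}
Let $A$ be a local factor of $A_h$.
\begin{enumerate}
\item The map $\Psi_h\colon A_1\to A$ is onto, and $\psi$ preserves $A$. The algebra $A$ has residue field $\Lambda$ and inherits the weight grading.
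\item Let $\nu\colon A\to\Lambda$ be the residue map and let $W$ be the top weight of $A$. Then $\nu(\rho)=q^W$.
\item If $W=2$, then $A=A_h$ and $\Psi_h$ is an isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Each $L_a$ is unipotent in $A_1$, so $L_a^n=\Psi_h(L_a)$ is unipotent in $A_h$. The element $\ell_a=\frac1n\log(L_a^n)$ is nilpotent and lies in the image of $\Psi_h$. In the local algebra $A$, the element $L_ae^{-\ell_a}$ is an $n$-th root of unity, so it is a scalar $\omega_a\in\Lambda$. Since the $L_a$ generate $A$, the map $A_1\to A$ is onto and the residue field is $\Lambda$.

View $\nu$ as a homomorphism on $A_h$. It is determined by the values $\nu(L_a)=\omega_a$, and $\omega_a^q=\omega_a$. Hence $\nu\psi=\nu$ for every factor, so $\psi$ fixes the idempotents of $A_h$. The kernel of $A_1\to A$ is then $\psi$-invariant. It is graded because the eigenvalues $1,q,q^2$ are distinct.

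(2) Let $u\neq0$ have weight $W$. The maximal ideal of $A$ annihilates $u$. Thus $uA_h=\Lambda u$, and $\tr_h(u)\neq0$ by nondegeneracy. Also $\rho^{-1}\psi u=\nu(\rho)^{-1}q^Wu$. Now apply \eqref{eq:tr}.

(3) The kernel of $A_1\to A$ does not contain the line of weight $2$, so it is zero. Hence $\dim A=r+2=\dim A_h$.
\end{proof}

\subsection{Inert elements}

\begin{Definition}
An element $h\in G$ is \textbf{inert}, with sign $\varepsilon(h)\in\{\pm1\}$, if $\Psi_h$ is an isomorphism and both $S^+-2\varepsilon(h)$ and $S^--2\varepsilon(h)$ are nilpotent in $A_h$.
\end{Definition}

The identity is inert with sign $+1$. We will show that every element is inert.

\begin{Lemma}\label{lem:inert}
Let $h$ be inert with sign $\varepsilon$.
\begin{enumerate}
\item For $m\geq1$, the map $\psi^m\colon A_{h^m}\to A_h$ is an isomorphism, and $h^m$ is inert with sign $\varepsilon^m$.
\item The isomorphism $\Theta_h=\Psi_h\Psi_1^{-1}\colon A_1\to A_h$ satisfies
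\[
\Theta_h(S^\pm)=\varepsilon S^\pm,\qquad \tr_h\circ\Theta_h=\varepsilon\,\tr_1 .
\]
In particular, $D(h)=\varepsilon d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\psi^m\Psi_{h^m}=\Psi_h\psi^m$, and the right side is an isomorphism. All the algebras have the same dimension, so both factors on the left are isomorphisms. The sign follows from $\psi^mS^\pm=C_m(S^\pm)$ and $C_m(2\varepsilon)=2\varepsilon^m$.

(2) Let $S$ be $S^+$ or $S^-$, and write $\varepsilon S=2+u$ in $A_h$, with $u$ nilpotent. Since $C_q$ is odd, $2+\psi u=C_q(2+u)$. Thus $\psi u\equiv q^2u$ modulo $u^2$. The weight $1$ component $u_1$ of $u$ satisfies $qu_1=q^2u_1$, so it vanishes. Hence $u$ has weight $2$ and $u^2=0$. Since $C_n$ is even,
\[
\Psi_h(S)=C_n(2+u)=2+n^2u .
\]
In $A_1$ we have $S=2+u_0$ with $u_0$ of weight $2$, and $\Psi_1(u_0)=n^2u_0$. It follows that $\Theta_h(u_0)=u$, which means that $\Theta_h(S)=\varepsilon S$.

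By \eqref{eq:P} we get $\Theta_h(\rho)=\rho$. Also $\Theta_h$ commutes with $\psi$. So by \eqref{eq:tr}, the functionals $\tr_h\circ\Theta_h$ and $\tr_1$ on $A_1$ are both invariant under $v\mapsto\rho^{-1}\psi v$. This operator is triangular for the weight filtration, with eigenvalue $q^{w-2}$ in weight $w$. Its eigenvalue $1$ is simple, so the two functionals are proportional. Their values on $S^++S^-$ are $\varepsilon\sigma$ and $\sigma$. Since $\sigma\neq0$, the ratio is $\varepsilon$.
\end{proof}

\begin{Lemma}\label{lem:sqrt}
If $h^2$ is inert, then $h$ is inert.
\end{Lemma}

\begin{proof}
Apply $\psi^2\colon A_{h^2}\to A_h$ and use $C_2(x)=x^2-2$. On every local factor of $A_h$ we obtain
\[
\nu(S^\pm)^2=2+2\varepsilon(h^2).
\]

Suppose first that $\varepsilon(h^2)=-1$. Then $h$ has order at least $4$, and $\nu(S^\pm)=0$ on every factor. By \eqref{eq:P} and Lemma \ref{lem:factor}(2), every factor has $W=1$, so its maximal ideal has square zero. The polynomial $P_q$ has no linear terms, so $\rho=q$ in $A_h$. Now \eqref{eq:tr} gives $\tr_h(1)=q^{-1}\tr_h(1)$, and therefore $D(h)=0$.

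By Lemma \ref{lem:inert}(1), the same argument applies to all odd powers of $h$. By Lemma \ref{lem:inert}(2), $D(h^{2m})=(-1)^md$. So the restriction of $D$ to $\langle h\rangle$ is $\frac d2(\theta+\theta^{-1})$, where $\theta$ has order $4$. This contradicts Lemma \ref{lem:odd}, applied to the action of $\langle h\rangle$.

Hence $\varepsilon(h^2)=1$, and $\nu(S^+),\nu(S^-)\in\{2,-2\}$ on every factor. Suppose that these two values differ on every factor. Then $\nu(\rho)=1$ and $W=0$, so every factor equals $\Lambda$. It follows that $S^++S^-=0$ in $A_h$, and \eqref{eq:tr} gives $\sigma=0$, a contradiction.

So the two values agree on some factor. There $\nu(\rho)=q^2$ and $W=2$. By Lemma \ref{lem:factor}(3), $h$ is inert.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}\label{sec:proofrigid}

Assume first that $T$ is spin. Applying Lemma \ref{lem:sqrt} to $g^{n/2},g^{n/4},\dots,g$ in turn shows that $g$ is inert. Twisting the spin structure by the nontrivial real line bundle over $BG$ multiplies $S^\pm$ by $\lambda^{n/2}$, so we may assume that $\varepsilon(g)=1$. After multiplying each $L_a$ by a power of $\lambda$, we may also assume that $L_a$ is unipotent in $A_g$. By Lemma \ref{lem:inert}(1), every $h\in G$ is now inert with sign $+1$, and every $L_a$ is unipotent in every $A_h$.

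The unipotent elements $\Theta_h(L_a)$ and $L_a$ of $A_h$ have the same $n$-th power, because
\[
\Theta_h(L_a^n)=\Theta_h\Psi_1(L_a)=\Psi_h(L_a)=L_a^n .
\]
They are therefore equal. Since $K(E)$ injects into $\prod_hA_h$, every polynomial relation among the $L_a$ in $K(M)$ also holds in $K(E)$. We obtain a $\Z_2$-algebra homomorphism
\[
\Theta\colon K(M)\to K(E),\qquad L_a\mapsto L_a,
\]
whose composite with the map to $A_h$ is the restriction of $\Theta_h$.

By Lemma \ref{lem:LH}, $\Theta$ extends to an isomorphism $K(BG)\otimes_{\Z_2}K(M)\to K(E)$. By Lemma \ref{lem:inert}(2), it preserves $S^\pm$ and the index map. In particular $D=d$, and the classes $S^\pm-2$ are nilpotent in $K(E)$. So $T\otimes\C-4=S^+S^--4$ is nilpotent, and its restriction to any section vanishes in $K(BG)$.

It remains to show that $T$ is always spin. The class $w_2(T)$ vanishes on the fiber, and $H^1(M;\F_2)=0$, so $w_2(T)$ is pulled back from $BG$. The surjection $\Z/2n\to G$ kills $H^2(BG;\F_2)$. Hence the pulled-back action $\widetilde E\to B\Z/2n$ has a vertical spin structure. By the first part of the proof, we can choose it so that $S^+-2$ is nilpotent.

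The homotopy fiber of $\widetilde E\to E$ is $B\Z/2$. Over it $T$ is trivialized, and the spin structure is given by a real line bundle $\ell$ with $S^+=2(\ell\otimes\C)$. Since $K(B\Z/2)$ has no nonzero nilpotents, $\ell$ is trivial. Regard spin structures as cohomology classes on the oriented vertical frame bundles $\mathrm{Fr}$. The exact sequence
\[
H^1(\mathrm{Fr}(E);\F_2)\to H^1(\mathrm{Fr}(\widetilde E);\F_2)\to H^1(B\Z/2;\F_2)
\]
then shows that the spin structure descends to $E$. \qed

\section{An obstruction to homotopy coherent realization}\label{sec:obstruction}

In this section $M$ is homotopy equivalent to $K3\#K3$, so $b=6$ and $d=4$. As before, $G$ is a cyclic $2$-group and $\Pi=Q\times G$. Let
\[
Y=S^{6\tR-2\HH},
\]
with $G$ acting trivially. The Hopf map $\mu(v)=\bar viv$ defines a $Q$-map $S^{\HH}\to S^{3\tR}$. So $\mu\wedge\mu$ is a class in $\pi_0^\Pi(Y)$, and $\Phi^z(\mu\wedge\mu)$ is the inclusion $S^0\to S^{6\tR}$.

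\subsection{A computation in equivariant stable homotopy}

We have $\pi_t^G(Y)=\pi_{t+2}^G(\Sph)$, where $\Sph$ is the sphere spectrum. The group $Q$ acts trivially on these groups, since it preserves the orientations of $6\tR$ and $2\HH$. The tom Dieck splitting gives
\[
\pi_*^G(\Sph)=\bigoplus_{G'\leq G}\pi_*^s\bigl(B(G/G')_+\bigr).
\]
Thus $\pi_{-2}^G(Y)$ is free abelian and the lower groups vanish. Moreover $\pi_0^G(Y)$ is killed by $2$, because $\pi_1^s=\pi_2^s=\Z/2$ and cyclic groups have trivial second integral homology.

\begin{Lemma}\label{lem:transfer}
Let $\delta\in\pi_0^\Pi(Y)$ satisfy $\Phi^z\delta=0$. Then $\delta$ is a sum of transfers from the three subgroups
\[
\langle i\rangle\times G,\qquad\langle j\rangle\times G,\qquad\langle k\rangle\times G .
\]
Consequently, $\res_G\delta=0$.
\end{Lemma}

\begin{proof}
Let $\cF$ be the family of subgroups of $\Pi$ that do not contain $z$. By isotropy separation, $\delta$ comes from $\pi_0^\Pi(E\cF_+\wedge Y)$.

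Every nontrivial subgroup of $Q$ contains $z$. So the members of $\cF$ are the graphs of the homomorphisms $\alpha\colon G'\to Q$ with $G'\leq G$. The graphs of the trivial homomorphisms form a subfamily whose universal space is $EQ$. We pass from this subfamily to $\cF$ by adding one conjugacy class of subgroups at a time.

Consider the step that adds the graph $\Gamma$ of a nontrivial $\alpha$. The cofiber at this step has $\Pi$-fixed spectrum $(\Phi^\Gamma Y)_{hW_\Gamma}$, where $W_\Gamma$ is the Weyl group of $\Gamma$ \cite[Chapter V]{LMS}. Since $z\in\alpha(G')$, the group $\Gamma$ fixes no nonzero vector of $\HH$. Hence $\Phi^\Gamma Y$ is $S^6$ or $S^0$.

In the first case, $\pi_0$ of the cofiber is zero. In the second, $\Phi^\Gamma(\mu\wedge\mu)$ is the identity of $S^0$, so $\pi_0$ of the cofiber is generated by the image of the transfer of $\mu\wedge\mu$ from $\Gamma$. The group $\alpha(G')$ is cyclic, so $\Gamma$ lies in one of our three subgroups. Working down through the steps, we see that $\delta$ comes from $\pi_0^\Pi(EQ_+\wedge Y)$ modulo transfers of the stated kind.

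The skeleton filtration of $EQ$ gives a spectral sequence
\[
E^2_{p,t}=H_p\bigl(Q;\pi_t^G(Y)\bigr)\Longrightarrow\pi^\Pi_{p+t}(EQ_+\wedge Y).
\]
For $Q'\leq Q$, the transfer from $Q'\times G$ induces the usual map $H_p(Q';-)\to H_p(Q;-)$ on this page. In total degree zero only $p=0,1,2$ can contribute.

The term with $p=2$ vanishes, because $H_2(Q;\Z)=0$ and $\pi_{-2}^G(Y)$ is free. The term with $p=1$ is $H_1(Q;\Z)\otimes\pi_{-1}^G(Y)$. It is generated by the images of the corresponding terms for $\langle i\rangle$ and $\langle j\rangle$, and all classes in those terms are permanent cycles. The term with $p=0$ consists of transfers from $G$. This proves the first assertion.

Each of the three subgroups has index two in $\Pi$ and contains $G$. By the double coset formula, the transfer of a class $y$ from one of them restricts on $G$ to $2\,\res_Gy$. This is zero because $\pi_0^G(Y)$ is killed by $2$.
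\end{proof}

\subsection{Proof of Theorem \ref{thm:obstruction}}

We may assume that $G$ is nontrivial. By Theorem \ref{thm:rigid}, the action has a vertical spin structure with $D=4$ in $K(BG)$. So Proposition \ref{prop:lift} applies with $U=\HH^2$ and the trivial $G$-action. It gives a class $f\in\pi_0^\Pi(Y)\otimes\Z_2$ with
\[
\Phi^z(f-\mu\wedge\mu)=0 .
\]
Since $\Z_2$ is flat over $\Z$, Lemma \ref{lem:transfer} remains true after tensoring with $\Z_2$. Therefore $\res_Gf=\res_G(\mu\wedge\mu)$.

The right side is the nonequivariant class $\eta^2$, regarded as a map of spheres with trivial $G$-action. Its image in $\pi^{-2}(B_0)\otimes\Z_2$ is pulled back from a point. By Proposition \ref{prop:lift}(2), the invariant $\kappa$ of $E|_{B_0}$ vanishes in $\pi_3^s\otimes\Z_2$. Finally, $E|_{B_0}$ is the mapping torus of $\tau$. \qed

\section{Dehn twist along the neck}\label{sec:neck}

\subsection{Local model}

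Let $I=[0,1]$. A based loop $\alpha\colon I\to SO(4)$ that is constant near the ends defines a diffeomorphism
\[
(y,s)\longmapsto(\alpha(s)y,s)
\]
of $S^3\times I$, equal to the identity near the boundary. If $\alpha$ generates $\pi_1(SO(4))=\Z/2$, this is the neck Dehn twist $\varphi$. It acts trivially on homology, and $[\varphi]^2=1$.

The following proposition is not needed for Theorem \ref{thm:main}. Its first half explains why an obstruction on the $3$-skeleton, such as that of \cite{LS}, cannot detect $\varphi$. Its second half locates the failure of the construction in \cite[Section 6]{LS}.

\begin{Proposition}\label{prop:neck}
The loop $\RP^1\to B\Diff_\partial(S^3\times I)$ given by $\varphi$ extends over $\RP^3$ but not over $\RP^4$.
\end{Proposition}

\begin{proof}
The formula above defines a homomorphism $\Omega SO(4)\to\Diff_\partial(S^3\times I)$. The composite
\[
\RP^3=SO(3)\subset SO(4)\simeq B\Omega SO(4)\longrightarrow B\Diff_\partial(S^3\times I)
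\]
is an extension over $\RP^3$.

Suppose that $X\to\RP^4$ is an $S^3\times I$-bundle that is trivialized near the boundary and has monodromy $\varphi$. We use $\F_2$ coefficients and write $x$ for the generator of $H^1(\RP^4)$. Fix a framing of $S^3\times I$. It trivializes the vertical tangent bundle over $\partial X$, and so defines relative Stiefel--Whitney classes $w_m\in H^m(X,\partial X)$. We have $w_5=0$ because the bundle has rank $4$.

Take the classes of degrees $0$ and $3$ coming from $S^3$ on one boundary component $\RP^4\times S^3$. By Leray--Hirsch, their coboundaries form a basis of $H^*(X,\partial X)$ over $H^*(\RP^4)$. Let $a$ be the basis element of degree $1$. It is the coboundary of a class of degree $0$, so $a^2=0$ and $\Sq\,a=a$.

The class $w_1$ vanishes on the fiber, so it is zero. We may choose $\alpha$ in the stabilizer $SO(3)$ of a point $y\in S^3$. Then $\varphi$ fixes the arc $\{y\}\times I$ and twists the framing along it by the generator of $\pi_1(SO(4))$. Hence $w_2\neq0$, and so $w_2=xa$. The Wu formulas give
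\[
w_3=\Sq^1w_2=x^2a,\qquad \Sq^2w_3=w_2w_3+w_1w_4+w_5=0 .
\]
But $\Sq^2(x^2a)=x^4a\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that a finite group acts homotopy coherently on $M_1\#M_2$ and that an element $h$ has monodromy $[\varphi]$. Since $[\varphi]^2=1$, we may replace $h$ by an odd power and assume that its order is a power of $2$. The restriction of the action to $\langle h\rangle$ is homologically trivial.

By Theorem \ref{thm:obstruction}, the $2$-primary part of $\kappa$ vanishes for some vertical spin structure on the mapping torus of $\varphi$. By Theorem \ref{thm:KM}, $\kappa$ has order two for both of them. This is a contradiction. \qed

\begin{Corollary}
Let $M^\circ$ be a homotopy $K3$ surface with an open ball removed. For no finite group $G$ is there a map $BG\to B\Diff_\partial(M^\circ)$ whose monodromy has the boundary Dehn twist in its image.
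\end{Corollary}

\begin{proof}
Gluing on the trivial bundle whose fiber is a punctured $K3$ surface would give an action excluded by Theorem \ref{thm:main}.
\end{proof}

\end{document}
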